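\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{vol}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\V{\mathrm{V}}
\def\W{\mathrm{W}}
\def\cir{\mathrm{R}}
\def\inr{\mathrm{r}}

\numberwithin{equation}{section}

\begin{document}

\title{Steiner polynomials, Betti numbers and Teissier's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teissier asked for higher dimensional versions of Bonnesen's inequality. The conjectured answer, in terms of the roots of the Steiner polynomial, is known to be false. We write the Steiner polynomial of two convex bodies at negative arguments as an alternating sum of integrated Betti numbers, and we prove that, for a given Steiner polynomial, one pair of simplices maximizes all of them at once. This gives a sharp Bonnesen-type error term for every Aleksandrov-Fenchel inequality between relative quermassintegrals. For big and nef divisors it gives the optimal form of the algebraic Morse inequalities for higher cohomology. We also find a complete system of inequalities for the quermassintegrals, the inradius and the circumradius, and show that the conjectured bounds on the radii are wrong by exactly the factor $(1+o(1))\,n/\log n$.
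\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 2$ we denote by $\K^n_0$ the family of compact convex subsets of $\R^n$ with interior points. We write $\V$ for volume and mixed volume, $B_n$ for the Euclidean unit ball and $h_K$ for the support function of $K$; our general reference is \cite{Sch}. For $K,E\in\K^n_0$ and $s\geq0$, the volume of $K+sE$ is the value of the {\em relative Steiner polynomial}
\[
f(K,E,s)=\sum_{i=0}^n\binom ni\W_i(K;E)\,s^i .
\]
The {\em relative quermassintegrals} $\W_i=\W_i(K;E)=\V(K[n-i],E[i])$ are positive and form a log-concave sequence, that is, they satisfy the Aleksandrov-Fenchel inequalities
\begin{equation}\label{e:AF}
\W_q^2-\W_{q-1}\W_{q+1}\geq0,\qquad 1\leq q\leq n-1 .
\end{equation}
By a theorem of Shephard \cite{Sh} there are no other restrictions on them. The {\em inradius} $\inr=\inr(K;E)$ is the largest $\rho$ such that $K$ contains a translate of $\rho E$, and the {\em circumradius} is $\cir=\cir(K;E)=1/\inr(E;K)$.

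For $n=2$, Bonnesen \cite{Bo} and Blaschke \cite{Bl} proved that
\begin{equation}\label{e:Bonnesen}
f(K,E,-\rho)\leq0\quad\text{ for }\inr\leq\rho\leq\cir .
\end{equation}
This relation does two things. It bounds the deficit in \eqref{e:AF} from below by a geometric quantity, and it bounds the two radii in terms of the quermassintegrals. Teissier \cite{Te} proved an analogue for divisors on algebraic surfaces and asked what is true in higher dimensions. His problem led to the conjecture \cite{SY} that the real parts $a_1\leq\dots\leq a_n$ of the roots of $f(K,E,s)$ satisfy
\begin{equation}\label{e:conj}
a_1\leq-\cir\leq-\inr\leq a_n\leq0 .
\end{equation}
Henk and Hern\'andez Cifre \cite{HH} disproved all three non-trivial inequalities in \eqref{e:conj}; see also \cite{HHS,HS}. On the positive side there is Diskant's inequality \cite{Di}
\begin{equation}\label{e:Diskant}
\W_1^{n/(n-1)}-\W_0\W_n^{1/(n-1)}\geq\bigl(\W_1^{1/(n-1)}-\inr\,\W_n^{1/(n-1)}\bigr)^n,
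\end{equation}
which was extended to big and nef divisors by Boucksom, Favre and Jonsson \cite{BFJ} and by Cutkosky \cite{Cu}. For $n\geq3$ it gives no error term for the individual inequalities \eqref{e:AF}, and we will see that its bound for $\inr$ is in general not the best one.

Here we obtain optimal $n$-dimensional versions of both consequences of \eqref{e:Bonnesen}. The integral geometric proof of \eqref{e:Bonnesen} counts the pieces in which a translate of $\rho E$ sticks out of $K$. Accordingly, for $0\leq q\leq n$ we put
\begin{align*}
b_q(K,E,x)&=\dim\widetilde H_{q-1}\bigl((x+\inte E)\setminus K\bigr),\\
\beta_q(K;E)&=\int_{\R^n}b_q(K,E,x)\,dx .
\end{align*}
Homology is reduced and has rational coefficients, and $\widetilde H_{-1}(\emptyset)=\mathbb Q$. Thus $\beta_0$ measures the translates of $E$ contained in $K$, and $\beta_n$ measures those containing $K$. In Section 2 we show that the $\beta_q$ are finite and continuous, and that
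\begin{equation}\label{e:Euler}
f(K,E,-\rho)=\sum_{q=0}^n(-1)^q\beta_q(K;\rho E),\qquad\rho>0 .
\end{equation}
For polytopes this identity is essentially known \cite{PK,HKP}. If $\inr\leq\rho\leq\cir$, its first and last terms vanish, so for $n=2$ it implies \eqref{e:Bonnesen}. For $n\geq3$ terms of both signs remain. Our main result says that the $q$-th term is governed by the $q$-th inequality in \eqref{e:AF} alone. With $y_+=\max\{y,0\}$, let
\[
\Phi_q(y)=q\int_0^1(1-t)^{q-1}(1-ty)_+^{\,n-q}\,dt,\qquad 1\leq q\leq n-1 .
\]
This function decreases strictly from $1$ to $0$ on $[0,\infty)$.

\begin{theorem}\label{t:main}
Let $K,E\in\K^n_0$, $1\leq q\leq n-1$ and $\rho>0$. Then
\begin{equation}\label{e:main}
\beta_q(K;\rho E)\leq\binom nq\W_q\,\rho^q\left[\Phi_q\Bigl(\rho\,\frac{\W_{q+1}}{\W_q}\Bigr)-\Phi_q\Bigl(\rho\,\frac{\W_q}{\W_{q-1}}\Bigr)\right].
\end{equation}
There is a pair of simplices with the same Steiner polynomial as $K,E$ for which equality holds for all $q$ and all $\rho$. Among all pairs with this Steiner polynomial, and for every $\rho$, it also maximizes $\beta_0$, $\beta_n$ and all the sums $\beta_q-\beta_{q-1}+\dots\pm\beta_0$.
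\end{theorem}

In particular, each inequality in \eqref{e:AF} has an error term of Bonnesen type.

\begin{corollary}\label{c:deficit}
Let $K,E\in\K^n_0$ and $1\leq q\leq n-1$. Then
\[
\W_q^2-\W_{q-1}\W_{q+1}\geq\binom n{q+1}^{-1}\W_{q-1}\,\sup_{\rho>0}\frac{\beta_q(K;\rho E)}{\rho^{q+1}},
\]
with equality for the simplices of Theorem \ref{t:main}. If $\W_q^2=\W_{q-1}\W_{q+1}$, then $\widetilde H_{q-1}\bigl((x+\rho\inte E)\setminus K\bigr)=0$ for every $x\in\R^n$ and $\rho>0$.
\end{corollary}

We derive Theorem \ref{t:main} from its counterpart in Teissier's original setting. Let $X$ be an irreducible complex projective variety of dimension $n$. For a Cartier divisor $D$ put
\[
\widehat h^q(D)=\limsup_{m\to\infty}\frac{h^q(X,mD)}{m^n/n!}.
\]
K\"uronya \cite{Ku} proved that $\widehat h^q$ defines a continuous function, homogeneous of degree $n$, on the space $N^1(X)_\R$ of numerical classes. The algebraic Morse inequalities of Demailly \cite{De} (see Siu \cite{Si} and Trapani \cite{Tr} for $q=1$, and Angelini \cite{An} for an algebraic proof) give
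\begin{equation}\label{e:Morse}
\widehat h^q(F-G)\leq\binom nq\,(F^{n-q}\cdot G^q)
\end{equation}
for nef classes $F,G$. In Sections 3 and 4 we find the best bound in terms of all the intersection numbers of $F$ and $G$.

\begin{theorem}\label{t:Morse}
Let $F,G\in N^1(X)_\R$ be big and nef, and $w_i=(F^{n-i}\cdot G^i)$. Then
\[
\widehat h^q(F-G)\leq\binom nq w_q\left[\Phi_q\Bigl(\frac{w_{q+1}}{w_q}\Bigr)-\Phi_q\Bigl(\frac{w_q}{w_{q-1}}\Bigr)\right],\qquad 1\leq q\leq n-1.
\]
Every log-concave sequence of $n+1$ positive rational numbers is proportional to the sequence $(w_i)$ of two big and nef divisors on a toric variety for which equality holds for all $q$.
\end{theorem}

The bracket is always less than $1$, so this is strictly stronger than \eqref{e:Morse}. It vanishes exactly when the $q$-th Khovanskii-Teissier inequality is an equality. The simplices play a role similar to that of lexicographic ideals, which maximize local cohomology for a given Hilbert function \cite{Sb}.

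In Section 5 we turn to the radii and determine exactly what the Steiner polynomial says about them.

\begin{theorem}\label{t:radii}
Let $n\geq3$ and let $w_0,\dots,w_n,r,R$ be positive numbers. There exist $K,E\in\K^n_0$ with $\W_i(K;E)=w_i$ for all $i$, $\inr(K;E)=r$ and $\cir(K;E)=R$ if and only if $(w_i)$ is log-concave, $r\leq w_0/w_1$, $R\geq w_{n-1}/w_n$, and
\begin{equation}\label{e:radii}
1-\frac{w_0w_2}{w_1^2}\geq\Bigl(1-\frac{r\,w_2}{w_1}\Bigr)^n,\qquad
1-\frac{w_{n-2}w_n}{w_{n-1}^2}\geq\Bigl(1-\frac{w_{n-2}}{R\,w_{n-1}}\Bigr)^n .
\end{equation}
\end{theorem}

For $n=2$ the inequalities \eqref{e:radii} are equivalent to \eqref{e:Bonnesen}. Their necessity follows from a small change in Diskant's argument; the point of the theorem is that the system is complete. It also tells us how far \eqref{e:conj} is from the truth.

\begin{corollary}\label{c:roots}
Let $c_n$ be the least number such that
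\[
c_n^{-1}\min_i|a_i|\leq\inr(K;E)\leq\cir(K;E)\leq c_n\max_i|a_i|
\]
for all $K,E\in\K^n_0$. Then $c_n=(1+o(1))\,n/\log n$, and the same holds if only Steiner polynomials with real roots are admitted. For every $n\geq3$ there is a pair with only real roots which violates both bounds on the radii in \eqref{e:conj}.
\end{corollary}

In all statements on optimality both bodies are allowed to vary. We do not claim optimality for a fixed gauge body such as $E=B_n$.

\section{Betti numbers and the Steiner polynomial}

For $K,E\in\K^n_0$ and $x\in\R^n$ we consider on the unit sphere $S^{n-1}$ the function
\[
g_x(u)=h_K(u)-h_E(u)-\langle x,u\rangle .
\]
For polytopes, the next observation underlies the description of the cohomology of toric line bundles in \cite{ABKW}.

\begin{lemma}\label{l:homotopy}
The sets $(x+\inte E)\setminus K$ and $\{g_x<0\}$ are homotopy equivalent.
\end{lemma}

\begin{proof}
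Let $Z$ be the open set of all $(y,u)\in(x+\inte E)\times\R^n$ with $\langle y,u\rangle>h_K(u)$. Its two projections have as images $(x+\inte E)\setminus K$ and the open cone over $\{g_x<0\}$, and their fibres are convex. Each of them has a continuous section, obtained from locally constant sections by a partition of unity. Then $Z$ retracts linearly onto the graph of this section. So both projections are homotopy equivalences.
\end{proof}

In particular, $b_n(K,E,x)$ is $1$ if $K\subset x+\inte E$ and $0$ otherwise.

\begin{lemma}\label{l:continuity}
The function $b_q(K,E,\cdot)$ is integrable, and $\beta_q$ is locally Lipschitz on $\K^n_0\times\K^n_0$ with respect to the Hausdorff metric.
\end{lemma}

\begin{proof}
We consider only bodies in the interior of a fixed ball $dB_n$, $d\geq1$, and denote by $c$ constants depending on $n$ and $d$. If $|x|>2d$, then $x+E$ misses $K$ and $b_q(K,E,x)=0$.

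Suppose first that $h_K$ and $h_E$ are $C^\infty$ outside the origin. Let $P(u)$ and $Q(u)$ be their Hessians restricted to $u^\perp$; both are positive semidefinite. A point $u$ is critical for $g_x$, with value $-s$, if and only if
\[
x=\Psi(u,s):=\nabla h_K(u)-\nabla h_E(u)+su .
\]
The Hessian of $g_x$ at $u$ is then $P-Q+sI$, and its determinant is the Jacobian of $\Psi$. By Sard's theorem, $g_x$ is a Morse function for almost all $x$. Let $N(x,\varepsilon)$ be the number of its critical points with value in $[-\varepsilon,\varepsilon]$. Since $|\det(P-Q+sI)|\leq\det(P+Q+|s|I)$, the area formula gives, for $\varepsilon\leq4d$,
\begin{equation}\label{e:critical}
\int_{\R^n}N(x,\varepsilon)\,dx\leq2\bigl(\V(K+E+\varepsilon B_n)-\V(K+E)\bigr)\leq c\,\varepsilon .
\end{equation}
The function $b_q(K,E,\cdot)$ is locally constant outside the compact null set $\Psi(S^{n-1}\times\{0\})$, and almost everywhere it is at most $1+N(\cdot,4d)$. Hence it is integrable.

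Let $K',E'$ be any other pair, not necessarily smooth, whose functions $g'_x$ satisfy $|g'_0-g_0|\leq\varepsilon$. Then
\[
\{g_x<-\varepsilon\}\subseteq\{g'_x<0\}\subseteq\{g_x<\varepsilon\}.
\]
If $g_x$ is a Morse function and $-\varepsilon\leq s\leq t\leq\varepsilon$, the kernel and the cokernel of $\widetilde H_{q-1}(\{g_x<s\})\to\widetilde H_{q-1}(\{g_x<t\})$ have dimension at most $N(x,\varepsilon)$. For $s=-\varepsilon$ and $t=\varepsilon$ this map therefore has rank at least $b_q(K,E,x)-2N(x,\varepsilon)$. It factors through the homology of $\{g'_x<0\}$, and so
\begin{equation}\label{e:compare}
b_q(K,E,x)\leq b_q(K',E',x)+2N(x,\varepsilon)\quad\text{for almost all }x .
\end{equation}
If both pairs are smooth we may exchange them, and \eqref{e:critical} yields
\begin{equation}\label{e:L1}
\int_{\R^n}\bigl|b_q(K,E,x)-b_q(K',E',x)\bigr|\,dx\leq c\,\varepsilon .
\end{equation}

Now let $K,E$ be arbitrary. We choose smooth pairs $K_j,E_j$ converging to $K,E$ with $g_0\leq g_0^j\leq g_0+2^{-j}$; the first inequality is achieved by adding a small ball to $K_j$. The sets $\{g^j_x<0\}$ lie in $\{g_x<0\}$ and eventually contain any compact subset of it. Hence
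\[
b_q(K,E,x)\leq\liminf_{j\to\infty} b_q(K_j,E_j,x).
\]
On the other hand, \eqref{e:critical} shows that $\sum_jN_j(x,2^{-j})$ is finite for almost all $x$. For such $x$ its terms eventually vanish, and \eqref{e:compare} gives $b_q(K_j,E_j,x)\leq b_q(K,E,x)$ for large $j$. So $b_q(K_j,E_j,\cdot)\to b_q(K,E,\cdot)$ almost everywhere. By \eqref{e:L1} this is a Cauchy sequence in $L^1$. Thus the limit is integrable and \eqref{e:L1} extends to all pairs.
\end{proof}

Next let $K,E\in\K^n_0$ be lattice polytopes, and let $X$ be the complex projective toric variety given by the normal fan of $K+E$. The polytopes define big and nef Cartier divisors $F,G$ on $X$ with
\begin{equation}\label{e:toric}
(F^{n-i}\cdot G^i)=n!\,\W_i(K;E),
\end{equation}
and both are ample if $K$ and $E$ have the same normal fan; see \cite{CLS}. The following lemma is a form of a result of Hering, K\"uronya and Payne \cite{HKP}.

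\begin{lemma}\label{l:toric}
We have $h^q\bigl(X,m(F-G)\bigr)=\beta_q(K;E)\,m^n+o(m^n)$.
\end{lemma}

\begin{proof}
The cohomology group is graded by $z\in\mathbb Z^n$. By Demazure's theorem \cite[Theorem 9.1.3]{CLS}, its part of degree $z$ is the $(q-1)$-st reduced cohomology of $\{g_{z/m}<0\}$. By Lemma \ref{l:homotopy} this part has dimension $b_q(K,E,z/m)$.

The homogeneous extension of $g_x$ is linear on each cone of the fan, so the homotopy type of $\{g_x<0\}$ depends only on the signs of $g_x$ on the rays. Hence $b_q(K,E,\cdot)$ is constant on the cells of a finite hyperplane arrangement. It has bounded support, and so its Riemann sums converge to $\beta_q(K;E)$.
\end{proof}

Since $\chi\bigl(X,m(F-G)\bigr)=(F-G)^nm^n/n!+o(m^n)$, Lemma \ref{l:toric} and \eqref{e:toric} prove \eqref{e:Euler} for lattice polytopes and $\rho=1$. Both sides are continuous, and homogeneous of degree $n$ under common dilations of $K$ and $E$. So the case $\rho=1$ holds for all pairs, and replacing $E$ by $\rho E$ we obtain \eqref{e:Euler} in general.

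\section{Bounds for the cohomology of a difference of divisors}

We put $\Phi_0(y)=(1-y)_+^n$. For a positive sequence $w=(w_0,\dots,w_n)$ and $0\leq q\leq n-1$ let
\[
M_q(w)=\sum_{k=0}^{q-1}(-1)^{q-k}\binom nk w_k+\binom nq w_q\,\Phi_q\Bigl(\frac{w_{q+1}}{w_q}\Bigr).
\]
Integration by parts, or direct integration if $q=1$, gives
\[
\binom n{q-1}\bigl(1-\Phi_{q-1}(y)\bigr)=\binom nq\,y\,\Phi_q(y).
\]
Taking $y=w_q/w_{q-1}$ we get, for $1\leq q\leq n-1$,
\begin{equation}\label{e:sum}
M_q(w)+M_{q-1}(w)=\binom nq w_q\left[\Phi_q\Bigl(\frac{w_{q+1}}{w_q}\Bigr)-\Phi_q\Bigl(\frac{w_q}{w_{q-1}}\Bigr)\right].
\end{equation}

With $\Phi_q$ replaced by $1$, the next proposition is the usual strong Morse inequality. As in \cite{An} we cut by hyperplanes. The gain comes from keeping track of the twist by $-G$ down to the last section and using the log-concavity of the volume there.

\begin{proposition}\label{p:strong}
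Let $F,G$ be very ample divisors on an irreducible complex projective variety $X$ of dimension $n$, and let $w_i=(F^{n-i}\cdot G^i)$. Then, for $0\leq q\leq n-1$,
\[
\sum_{i=0}^q(-1)^{q-i}h^i\bigl(X,m(F-G)\bigr)\leq M_q(w)\,\frac{m^n}{n!}+o(m^n).
\]
\end{proposition}

\begin{proof}
By Bertini's theorem there are irreducible and reduced varieties $X=Y_0\supset Y_1\supset\dots\supset Y_q$, each cut out of the preceding one by a member of $|G|$. Put $d=n-q\geq1$.

We first work on $Y_q$. The function $\vol^{1/d}$, where $\vol=\widehat h^0$, is concave on the cone of big classes \cite[Theorem 11.4.9]{La} and vanishes outside it. For $t$ near $0$ the class $F-tG$ is ample, and its volume on $Y_q$ is $w_q-d\,w_{q+1}t+O(t^2)$. A concave function lies below its tangent, so
\begin{equation}\label{e:vol}
\vol_{Y_q}(F-tG)\leq w_q\Bigl(1-t\,\frac{w_{q+1}}{w_q}\Bigr)_+^{d},\qquad t\geq0 .
\end{equation}
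This proves the case $q=0$. From now on let $q\geq1$.

The number $h^0(Y_q,mF-lG)$ is non-decreasing in $m$ and non-increasing in $l$. Let $0<t'<t$ with $t'$ rational, and let $m'$ be the least multiple of the denominator of $t'$ with $m'\geq m$. For large $m$ we have $t'm'\leq\lfloor tm\rfloor$, hence $h^0(Y_q,mF-\lfloor tm\rfloor G)\leq h^0(Y_q,m'(F-t'G))$. Applying \eqref{e:vol} and letting $t'\to t$, we obtain
\begin{equation}\label{e:limsup}
\limsup_{m\to\infty}\frac{h^0(Y_q,mF-\lfloor tm\rfloor G)}{m^d/d!}\leq w_q\Bigl(1-t\,\frac{w_{q+1}}{w_q}\Bigr)_+^{d}.
\end{equation}
The quotients on the left are bounded uniformly in $m$ and $t\geq0$.

Now fix $m$ and write
\[
\chi_j(k,l)=\sum_{i=0}^j(-1)^{j-i}h^i(Y_k,mF-lG).
\]
For $k<q$ we have the exact sequence
\[
0\to\mathcal O_{Y_k}\bigl(mF-(l+1)G\bigr)\to\mathcal O_{Y_k}(mF-lG)\to\mathcal O_{Y_{k+1}}(mF-lG)\to0 .
\]
For $j\geq1$, its cohomology sequence shows that the cokernel of the map from $H^j$ of the first sheaf to $H^j$ of the second has dimension
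\[
\chi_j(k,l)-\chi_j(k,l+1)+\chi_{j-1}(k+1,l).
\]
This number is therefore non-negative, and summation gives
\[
\chi_j(k,l)\leq\chi_j(k,0)+\sum_{0\leq l'<l}\chi_{j-1}(k+1,l').
\]
We apply this inequality $q$ times. Counting the chains $m>l_1>\dots>l_k\geq0$, we find
\begin{equation}\label{e:iterate}
\begin{split}
\chi_q(0,m)\leq{}&\sum_{k=0}^{q-1}\binom mk\chi_{q-k}(k,0)\\
&+\sum_{l=0}^{m-1}\binom{m-1-l}{q-1}h^0(Y_q,mF-lG).
\end{split}
\end{equation}
By Serre vanishing and the asymptotic Riemann-Roch theorem,
\[
\chi_{q-k}(k,0)=(-1)^{q-k}\,w_k\,\frac{m^{n-k}}{(n-k)!}+o(m^{n-k}).
\]
So the first sum in \eqref{e:iterate}, divided by $m^n/n!$, tends to $\sum_{k<q}(-1)^{q-k}\binom nkw_k$. We write the second sum as an integral over $t\in[0,1)$, with $l=\lfloor tm\rfloor$. By \eqref{e:limsup} and Fatou's lemma for uniformly bounded functions, its upper limit after division by $m^n/n!$ is at most
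\[
\frac{n!\,w_q}{(q-1)!\,d!}\int_0^1(1-t)^{q-1}\Bigl(1-t\,\frac{w_{q+1}}{w_q}\Bigr)_+^{d}dt=\binom nq w_q\,\Phi_q\Bigl(\frac{w_{q+1}}{w_q}\Bigr).\qedhere
\]
\end{proof}

\section{Betti numbers and extremal simplices}

We now show that nothing was lost in the preceding proof. For $0<\lambda_1\leq\dots\leq\lambda_n$ let
\[
S=\conv\{0,\lambda_1e_1,\dots,\lambda_ne_n\},\qquad T=\conv\{0,e_1,\dots,e_n\},
\]
where $e_1,\dots,e_n$ is the standard basis. These are the simplices used by Shephard \cite{Sh} (see also \cite{HHS}), and their quermassintegrals are
\begin{equation}\label{e:Shephard}
\W_i(S;T)=\frac{\lambda_{i+1}\cdots\lambda_n}{n!},\qquad 0\leq i\leq n .
\end{equation}
Thus any positive log-concave sequence $(w_i)$ is realized by taking $\lambda_i=w_{i-1}/w_i$ and dilating $S$ and $T$ by a common factor.

\begin{lemma}\label{l:simplices}
We have $\beta_0(S;T)=\W_0(S;T)\,\Phi_0(1/\lambda_1)$ and, for $1\leq q\leq n-1$,
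\[
\beta_q(S;T)=\binom nq\W_q(S;T)\bigl[\Phi_q(1/\lambda_{q+1})-\Phi_q(1/\lambda_q)\bigr].
\]
\end{lemma}

\begin{proof}
Put $\ell(y)=\sum_iy_i/\lambda_i$ and $[k]=\{1,\dots,k\}$. We have $x+T\subseteq S$ if and only if all $x_i\geq0$ and $\ell(x)\leq1-1/\lambda_1$. This gives $\beta_0$.

The complement of $S$ is the union of the half-spaces $H_0=\{\ell>1\}$ and $H_i=\{y_i<0\}$, $i\in[n]$. By the nerve theorem, $(x+\inte T)\setminus S$ has the homology of the nerve $\Sigma$ of the open convex sets $H_i\cap(x+\inte T)$, $0\leq i\leq n$.

Let $I=\{i:x_i<0\}$. A set $J\subseteq[n]$ is a face of $\Sigma$ if and only if $J\subseteq I$. In this case $J\cup\{0\}$ is a face if and only if
\[
v(J):=\max\bigl\{\ell(x+z):z\in T,\ z_j\leq-x_j\text{ for }j\in J\bigr\}>1 .
\]
If $I=\emptyset$, then $\Sigma$ has at most one vertex, and $b_q(S,T,x)=0$ for $q\geq1$. Let $I\neq\emptyset$ and $\Gamma=\{J\subseteq I:v(J)>1\}$. Then $\Sigma$ is the union of the full simplex on $I$ and the cone over $\Gamma$, so
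\[
\widetilde H_{q-1}(\Sigma)\cong\widetilde H_{q-2}(\Gamma).
\]
Here $\{\emptyset\}$ is the sphere of dimension $-1$, and a complex without any faces has no homology.

Suppose that $[k]\subseteq J$ and $k+1\notin J$. Moving the mass of $z$ from the coordinates beyond $k+1$ to the coordinate $k+1$ preserves the constraints and does not decrease $\ell$. Hence $v(J)=v([k])=:v_k$, and $v_0\geq v_1\geq\cdots$. If all these numbers exceed $1$, then $\Gamma$ is a full simplex. Otherwise let $p$ be the first index with $v_p\leq1$; then
\[
\Gamma=\{J\subseteq I:[p]\not\subseteq J\}.
\]
For $p=0$ this complex has no faces. For $p\geq1$ it is a cone unless $I=[p]$, and in that case it is a sphere of dimension $p-2$. Therefore, for $1\leq q\leq n-1$, we have $b_q(S,T,x)=1$ if $I=[q]$ and $v_q\leq1<v_{q-1}$, and $b_q(S,T,x)=0$ otherwise.

So let $I=[q]$, and put $a=-(x_1+\dots+x_q)$ and $b=\sum_{i>q}x_i/\lambda_i$. The maximum defining $v_k$ is attained by making $z_1,z_2,\dots$ in turn as large as possible. If $a\geq1$, this gives $v_q=v_{q-1}$. If $a<1$, it gives
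\[
v_q=b+\frac{1-a}{\lambda_{q+1}},\qquad v_{q-1}=b+\frac{1-a}{\lambda_q}.
\]
Hence $\beta_q(S;T)$ is the volume of the set of $x$ with $I=[q]$, $a<1$ and
\[
1-\frac{1-a}{\lambda_q}<b\leq1-\frac{1-a}{\lambda_{q+1}} .
\]
This volume equals
\[
\frac{\lambda_{q+1}\cdots\lambda_n}{(q-1)!\,(n-q)!}\int_0^1a^{q-1}\left[\Bigl(1-\frac{1-a}{\lambda_{q+1}}\Bigr)_+^{n-q}-\Bigl(1-\frac{1-a}{\lambda_q}\Bigr)_+^{n-q}\right]da .
\]
The substitution $t=1-a$ and \eqref{e:Shephard} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Up to a common dilation, $(S,\rho T)$ is the pair of simplices with parameters $\lambda_i/\rho$. So we may replace $E$ by $\rho E$ and assume $\rho=1$. We claim that
\begin{equation}\label{e:strong}
\sum_{i=0}^q(-1)^{q-i}\beta_i(K;E)\leq M_q(\W_0,\dots,\W_n),\qquad0\leq q\leq n-1 .
\end{equation}
Let first $K,E$ be rational polytopes with the same normal fan. After a common dilation they define very ample divisors, and \eqref{e:strong} follows from Proposition \ref{p:strong}, Lemma \ref{l:toric} and \eqref{e:toric}. Such pairs are dense, since for any polytopes $P,Q$ and $\varepsilon>0$ the polytopes $P+\varepsilon Q$ and $Q+\varepsilon P$ have the same normal fan. By Lemma \ref{l:continuity}, \eqref{e:strong} holds for all pairs.

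Adding \eqref{e:strong} for $q$ and $q-1$ and using \eqref{e:sum}, we get \eqref{e:main}. By Lemma \ref{l:simplices}, the simplices with the same quermassintegrals as $K,E$ give equality in \eqref{e:main} for all $q$, and in \eqref{e:strong} for $q=0$. By \eqref{e:sum} and induction they give equality in \eqref{e:strong} for all $q\leq n-1$. The alternating sum with $q=n$ is fixed by \eqref{e:Euler}, so they maximize $\beta_n$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Morse}]
For very ample divisors we add the inequalities of Proposition \ref{p:strong} for $q$ and $q-1$ and use \eqref{e:sum}. By homogeneity the result holds for ample rational classes. It extends to big and nef classes by continuity, since all $w_i$ are positive for them. Given a positive rational log-concave sequence, we take the corresponding simplices $S,T$ and dilate them by a common factor to lattice polytopes. By \eqref{e:toric} and Lemmas \ref{l:toric} and \ref{l:simplices}, their divisors give equality for all $q$.
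\end{proof}

\begin{proof}[Proof of Corollary \ref{c:deficit}]
For $y\geq0$ we have
\[
0\leq-\Phi_q'(y)\leq q(n-q)\int_0^1t(1-t)^{q-1}dt=\frac{n-q}{q+1},
\]
and the upper bound is approached as $y\to0$. So \eqref{e:main} gives
\[
\frac{\beta_q(K;\rho E)}{\rho^{q+1}}\leq\binom n{q+1}\W_q\left(\frac{\W_q}{\W_{q-1}}-\frac{\W_{q+1}}{\W_q}\right),
\]
and for the simplices the left side tends to the right side as $\rho\to0$.

If the deficit vanishes, then for every $\rho'>0$ we have $b_q(K,\rho'E,x')=0$ for almost all $x'$. A cycle in $(x+\rho\inte E)\setminus K$ has compact support. Hence it lies in $x'+\rho'\inte E\subseteq x+\rho\inte E$ for some $\rho'<\rho$ and some such $x'$, and so it is a boundary.
\end{proof}

\section{The range of the in- and circumradius}

For a positive sequence $(w_i)$ we put $\mu_i=w_{i-1}/w_i$, and we write $\psi(y)=1-(1-y)^n$. The conditions of Theorem \ref{t:radii} then read
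\begin{gather}
r\leq\mu_1\leq\dots\leq\mu_n\leq R,\label{e:order}\\
\mu_1\leq\mu_2\,\psi(r/\mu_2),\qquad\mu_n\geq\frac{\mu_{n-1}}{\psi(\mu_{n-1}/R)} .\label{e:psi}
\end{gather}
All solutions will be realized by cutting one vertex off each of the simplices $S$ and $T$.

\begin{proof}[Proof of Theorem \ref{t:radii}]
Suppose that the data come from a pair $K,E$. Then \eqref{e:order} follows from \eqref{e:AF} and the monotonicity of mixed volumes. The inner parallel bodies $K_t=\{x:x+tE\subseteq K\}$ satisfy
\[
\V(K)=n\int_0^r\W_1(K_t;E)\,dt,
\]
see \cite[s.~7.5]{Sch}. The Aleksandrov-Fenchel inequality and the inclusion $K_t+tE\subseteq K$ give
\begin{equation}\label{e:inner}
\W_1(K_t;E)\,w_1^{n-2}\leq\V\bigl(K_t,K[n-2],E\bigr)^{n-1}\leq(w_1-t\,w_2)^{n-1}.
\end{equation}
Hence
\[
\mu_1\leq n\int_0^r(1-t/\mu_2)^{n-1}dt=\mu_2\,\psi(r/\mu_2).
\]
Exchanging $K$ and $E$ we get the second inequality in \eqref{e:psi}.

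Conversely, assume \eqref{e:order} and \eqref{e:psi}. By the intermediate value theorem there are $\lambda_1\in[r,\mu_2]$ and $\lambda_n\in[\mu_{n-1},R]$ with
\begin{equation}\label{e:lambda}
\lambda_1\,\psi(r/\lambda_1)=\mu_1,\qquad\frac{\lambda_n}{\psi(\lambda_n/R)}=\mu_n .
\end{equation}
Let $\lambda_i=\mu_i$ for $2\leq i\leq n-1$. Since $n\geq3$, we have $r\leq\lambda_1\leq\dots\leq\lambda_n\leq R$. With the corresponding simplices we define
\[
K=S\cap\{y_1\leq r\},\qquad E=T\cap\{y_n\leq\lambda_n/R\}.
\]
Then $rE\subseteq K\subseteq RE$. The widths of $K$ and $E$ have ratio $r$ in direction $e_1$ and ratio $R$ in direction $e_n$. So $\inr(K;E)=r$ and $\cir(K;E)=R$. Moreover,
\begin{equation}\label{e:volumes}
\V(K)=\psi(r/\lambda_1)\,\V(S),\qquad\V(E)=\psi(\lambda_n/R)\,\V(T).
\end{equation}

We claim that the cuts do not change the other quermassintegrals. Let $\omega\subset S^{n-1}$ be the open set of directions $u$ for which $\lambda_1e_1$ is the only maximizer of $\langle\cdot,u\rangle$ on $S$. All other vertices of $S$ lie in $K$, so $h_K=h_S$ outside $\omega$. For $u\in\omega$ we have $u_1>0$ and $\lambda_1u_1\geq\lambda_iu_i$, hence $u_1\geq u_i$, for all $i$. As $e_1\in E\subseteq T$, this gives $h_E(u)=u_1$ on $\omega$.

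On an open set, a mixed area measure depends only on the restrictions of the support functions to that set. So on $\omega$ we may replace $E$ by the point $e_1$, and every mixed area measure with $E$ among its arguments vanishes there. Replacing the copies of $K$ by $S$ one at a time, we conclude that $\W_i(K;E)=\W_i(S;E)$ for $i\geq1$.

In the same way, $h_E$ differs from $h_T$ only on the open set where $u_n>\max\{0,u_1,\dots,u_{n-1}\}$, and there $h_S(u)=\lambda_nu_n$. Hence $\W_i(S;E)=\W_i(S;T)$ for $i\leq n-1$, and the claim follows.

By \eqref{e:Shephard}, \eqref{e:lambda} and \eqref{e:volumes} we now have $\W_{i-1}(K;E)/\W_i(K;E)=\mu_i$ for all $i$. A common dilation, which does not change the radii, gives $\W_i(K;E)=w_i$.
\end{proof}

\begin{remark}
Diskant's inequality \eqref{e:Diskant} says that $\mu_1\leq\nu\,\psi(r/\nu)$, where $\nu=(\mu_2\cdots\mu_n)^{1/(n-1)}\geq\mu_2$. The right side increases strictly with $\nu$. So Diskant's bound for the inradius is optimal only if $\mu_2=\dots=\mu_n$.
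\end{remark}

\begin{remark}
The same system holds for big and nef classes $F,G$, with $r=\sup\{t:F-tG\text{ is big}\}$ and $R=\inf\{t:tG-F\text{ is big}\}$. Indeed, by \cite[Theorem A]{BFJ}, for $0\leq t<r$ the derivative of $-\vol(F-tG)/n$ is the supremum of $(P^{n-1}\cdot\pi^*G)$ over all birational models $\pi\colon X'\to X$ and nef classes $P$ with $\pi^*(F-tG)-P$ pseudo-effective. By the Khovanskii-Teissier inequalities, \eqref{e:inner} holds with $P$ in place of $K_t$. Conversely, the polytopes above with rational $r,\lambda_1,\dots,\lambda_n,R$ give toric examples. Their data are dense in the solution set, up to a common factor of the $w_i$.
\end{remark}

Finally we return to the roots.

\begin{proof}[Proof of Corollary \ref{c:roots}]
Let $\gamma_1,\dots,\gamma_n$ be the roots of $f(K,E,s)$, and put $\delta=1-\mu_{n-1}/\mu_n\in[0,1)$. The second inequality in \eqref{e:radii} is equivalent to
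\begin{equation}\label{e:R}
R\leq\mu_n\,\varphi_n(\delta),\qquad\text{where }\ \varphi_n(\delta)=\frac{1-\delta}{1-\delta^{1/n}}=\sum_{j=0}^{n-1}\delta^{j/n}.
\end{equation}
The function $\varphi_n$ is increasing and at most $n$, and
\begin{equation}\label{e:asymptotic}
\varphi_n(\delta)=(1+o(1))\,\frac n{\log n}\quad\text{ if }\ \delta=n^{-1+o(1)} .
\end{equation}
The three leading coefficients of the polynomial give
\begin{equation}\label{e:power}
\frac1n\sum_i\gamma_i=-\mu_n,\qquad\frac1n\sum_i\gamma_i^2=\mu_n^2\bigl(1+(n-1)\delta\bigr).
\end{equation}
Taking real parts we see that $\sum_i\gamma_i^2\leq\sum_ia_i^2$. Hence
\[
\frac{\cir(K;E)}{\max_i|a_i|}\leq\frac{\varphi_n(\delta)}{\sqrt{1+(n-1)\delta}} .
\]
If $\delta\geq(\log n)^2/n$, the right side is at most $n/\log n$. Otherwise it is at most $\varphi_n\bigl((\log n)^2/n\bigr)$, and \eqref{e:asymptotic} applies. This proves the upper estimate for the circumradius. We apply it to the pair $E,K$, whose roots are the $1/\gamma_i$. Since $|1/\gamma_i|\cdot\min_j|a_j|\leq1$, we obtain the same estimate for the inradius. So $c_n\leq(1+o(1))\,n/\log n$.

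For the converse let $n\geq3$, $k=\lfloor n/2\rfloor$ and $0<\varepsilon\leq1$, and define $(w_i)$ by
\[
\sum_{i=0}^n\binom niw_i\,s^i=(s+\mathrm e^{\varepsilon})^k(s+\mathrm e^{-\varepsilon})^k(s+1)^{n-2k}.
\]
This sequence is log-concave by Newton's inequalities, and $w_i=w_{n-i}$. By Theorem \ref{t:radii} it belongs to a pair with equality in \eqref{e:R} and with $r=1/R$. By \eqref{e:power} we have $1\leq\mu_n\leq\mathrm e^\varepsilon$, and $(n-1)\mu_n^2\delta$ is the variance of the roots. Hence
\[
\delta=\frac{2k\,\varepsilon^2}{n(n-1)}\bigl(1+O(\varepsilon)\bigr)
\]
uniformly in $n$. For fixed $n\geq3$ and small $\varepsilon$ we get $R\geq1+\delta^{1/n}>\mathrm e^\varepsilon$ and $r<\mathrm e^{-\varepsilon}$, so both bounds on the radii in \eqref{e:conj} fail. For $\varepsilon=1/\log n$ all the roots tend to $-1$ as $n\to\infty$, while $R=1/r=(1+o(1))\,n/\log n$ by \eqref{e:asymptotic}.
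\end{proof}

\end{document}
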